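\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large On consecutive even cycle lengths and powers of two\\ in Hamiltonian cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s and Gy\'arf\'as conjectured that minimum degree three forces a cycle whose length is a power of two.
We prove their conjecture for all but finitely many Hamiltonian cubic graphs.
This follows from a theorem on consecutive even lengths: an $n$-vertex Hamiltonian cubic graph with no $4$-cycle has cycles of all even lengths in an interval $[m,(2-\eps)m]$ with $m=\Omega_\eps(n)$.
The factor $2$ is best possible, but it can be exceeded when $8$-cycles are excluded as well.
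The proof combines a structural analysis of chords, sumset estimates and a limit argument.
\end{abstract}

\section{Introduction}
What does minimum degree three force in the set of cycle lengths of a graph?
Bondy and Vince \cite{BV} showed that it forces two lengths differing by one or two.
For even lengths there is the following result, which is our starting point.

\begin{thm}[Gao, Li, Ma and Xie \cite{GLMX}]
A $3$-connected graph on six or more vertices has cycles of lengths $2k$ and $2k+2$ for some $k$.
\end{thm}

Longer sequences of consecutive even lengths appear as the degree grows, see \cite{V00,Fan,SV08,GHLM}.
Liu and Montgomery \cite{LM} proved that a sufficiently large average degree gives all even lengths in $[\log^8m,m]$ for some large $m$, and hence a length which is a power of two.
A well-known conjecture says that degree three suffices for this last conclusion.

\begin{conj}[Erd\H{o}s and Gy\'arf\'as; see \cite{Erd97}]\label{EG}
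Every graph with minimum degree at least three contains a cycle whose length is a power of two.
\end{conj}

Among cubic graphs, the conjecture is known for those that are $3$-connected and planar \cite{HK} and for those on fewer than $30$ vertices \cite{Mar}.
Two further results are close to ours.
Lyngsie and Merker \cite{LyM} showed that for odd $k$, large $3$-connected cubic graphs have cycles of all lengths modulo $k$.
Buci\'c, Gishboliner and Sudakov \cite{BGS} showed that an $n$-vertex Hamiltonian graph with minimum degree three has $n^{1-o(1)}$ different cycle lengths.
Neither result yields a cycle whose length lies in a prescribed sparse set.
Our main theorem finds a whole interval of even lengths, of linear size, and determines the best possible ratio between its ends.

\begin{thm}\label{main}
For every $\eps>0$ there is $\gamma>0$ such that the following holds.
If $G$ is a $C_4$-free Hamiltonian cubic graph on $n\ge1/\gamma$ vertices, then for some $m\ge\gamma n$ it contains cycles of all even lengths in $[m,(2-\eps)m]$.
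If $G$ is also $C_8$-free, then $2-\eps$ can be replaced by $\frac{128}{63}-\eps$.
\end{thm}

Since $4$ and $8$ are powers of two, and $[m,2m]$ contains an even power-of-two length for every $m\ge2$, we obtain the following.

\begin{cor}\label{cor}
All but finitely many Hamiltonian cubic graphs contain a cycle whose length is a power of two.
\end{cor}

The factor $2$ in Theorem~\ref{main} is tight.
In the triangular prism, subdivide once two of the three edges joining the triangles.
The two new vertices are at distance three and are the ends of a Hamilton path.
Linking $n/8$ copies in a ring through these vertices gives a $C_4$-free Hamiltonian cubic graph in which every cycle has length at most $8$ or at least $n/2$.

It is also necessary to exclude $C_4$.
Take $4$-cycles $a_ib_ic_id_i$ for $1\le i\le k$, and add the edges $a_1c_1$, $b_kd_k$ and $b_ia_{i+1}$, $d_ic_{i+1}$ for $i<k$.
This cubic graph is Hamiltonian, and its only cycle lengths divisible by four are $4$ and $4k$.
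(Chains of a similar kind appear in \cite{LyM}.)

\subsection{Proof by reduction}
A \emph{run} is an arithmetic progression with difference two.
A \emph{strip} $S=(X,Y,M)$ is a graph consisting of two disjoint oriented paths $X,Y$ and a matching $M$ of further edges on their vertices.
An edge of $M$ is a \emph{rung} if it joins $X$ to $Y$, and an \emph{arch} otherwise.
A \emph{linkage} is a pair of disjoint paths in $S$ joining the first vertices of $X,Y$ to their last vertices, in either pairing.
Let $\LL(S)$ be the set of total lengths of linkages, and let $\LL_X(S)$ be the set of lengths of paths in $S$ between the ends of $X$.
We allow $Y$ to be a single isolated vertex, in which case $\LL(S)=\LL_X(S)$.

Theorem~\ref{main} will be deduced from three results.
The first two produce runs, and the third is the source of the constants.

\begin{thm}\label{free}
For every $\alpha>0$ there is $\gamma>0$ such that the following holds for $N\ge1/\gamma$.
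If a strip $S$ has at least $\alpha N$ rungs, and $X$ and $Y$ have at most $N$ vertices each, then $\LL_X(S)$ contains a run with at least $\gamma N$ terms.
\end{thm}

\begin{thm}\label{strips}
There are $\beta>0$ and an integer $t$ such that the following holds for $N\ge1/\beta$.
For $1\le i\le t$, let $S_i=(X_i,Y_i,M_i)$ be a $C_4$-free strip with between $N/2$ and $N$ vertices, at most $\beta N$ of which are not matched by $M_i$.
Then $\LL(S_1)+\dots+\LL(S_t)$ contains a run with at least $N/4$ terms, having the parity of the total length of the paths $X_i,Y_i$.
\end{thm}

\begin{thm}\label{geodesic}
Let $H$ be a $C_4$-free graph on $N$ vertices with maximum degree at most three, in which $E$ vertices have degree less than three.
A shortest path between two of these vertices has at most $N/2+2E$ vertices, and at most $\frac{63}{128}N+2E$ vertices if $H$ is also $C_8$-free.
\end{thm}

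The limit object in the next proof is a permuton in the sense of \cite{HKMRS}.
The distinction between Cases 2 and 3 comes from the usual cone criterion for rectifiability (see \cite[Chapter 15]{Mat}).

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Suppose that one of the two assertions fails for some $\eps$.
Put $\kappa=1/2$ for the first assertion and $\kappa=63/128$ for the second.
Letting $\gamma\to0$, we get a sequence of counterexamples $G_n$ of orders $n\to\infty$.
It suffices to find the required interval, with $m=\Omega(n)$, along a subsequence.
Fix $\xi>0$ small in terms of $\eps$.

Number the vertices of $G_n$ by $0,\dots,n-1$ along a Hamilton cycle $C$, and note that $n$ is even.
For an interval $I$, let $C[I]$ be the path formed by the vertices $i$ with $i/n\in I$.
The \emph{class} of a chord $ij$ of $C$ is $i+j\pmod2$.
For $\theta\in\{0,1\}$, place mass $1/n$ at $(i/n,j/n)$ and at $(j/n,i/n)$ for every chord $ij$ of class $\theta$.
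Along a subsequence these measures converge weakly to a symmetric measure $\mu^\theta$ on $[0,1]^2$, whose support we denote by $\Sigma^\theta$.
Both marginals of $\mu=\mu^0+\mu^1$ are Lebesgue measure, which we write as $|\cdot|$.
We use three simple facts.
\begin{itemize}
\item[(F1)] For disjoint intervals $I,J$, there are $(\mu^\theta(I\times J)+o(1))n$ chords of class $\theta$ between $C[I]$ and $C[J]$. Every point of $\Sigma^\theta$ is a limit of chords of class $\theta$.
\item[(F2)] Two disjoint paths $C[I],C[J]$ and the chords of one class between them form a bipartite graph.
\item[(F3)] Let $T$ be a run with $w$ terms, and let $b_1,\dots,b_r$ be integers of equal parity with $|b_{i+1}-b_i|\le2w$. Then $T+\{b_1,\dots,b_r\}$ contains all integers of its parity from $\min T+\min b_i$ to $\min T+\max b_i$.
\end{itemize}
For an integer $K\ge1$, let $Z^\theta_K$ be the closed set of points $(x,y)\in\Sigma^\theta$ such that $|x'-x|\le K|y'-y|$ for all $(x',y')\in\Sigma^\theta$ at distance less than $1/K$ from $(x,y)$.
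The points of $\Sigma^\theta\setminus\bigcup_KZ_K^\theta$ are called \emph{flat}.

\medskip
\textbf{Case 1.} $\mu$ is concentrated on the diagonal.
\medskip

Then only $o(n)$ chords leave $C[I]$, for each fixed interval $I$.
Cut $C[[0,\xi]]$ into $t$ nearly equal pieces, and view each as a strip by adding an isolated vertex as $Y$.
By Theorem~\ref{strips}, the path $C[[0,\xi]]$ can be replaced by paths within its own vertex set whose lengths have its parity and form a run $T$ with at least $\xi n/(4t)$ terms.

Cut the rest of $C$ into a bounded number of pieces, each with at most $\xi n/(4t)$ vertices.
By Theorem~\ref{geodesic}, a piece with $N$ vertices can be replaced by a path on at most $\kappa N+o(n)$ of them.
Make these replacements one or two at a time, so that the cycle stays even and at most one piece is left unchanged.
By (F3), $G_n$ has cycles of all even lengths in $[(\kappa+2\xi)n,(1-2\xi)n]$, as desired.

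\medskip
\textbf{Case 2.} For some $\theta$, the flat points of $\Sigma^\theta$ off the diagonal have positive $\mu^\theta$-measure.
\medskip

Choose disjoint open intervals $U,V$ such that the restriction $\nu$ of $\mu^\theta$ to the flat points in $U\times V$ is nonzero.
Let $g\le1$ be the density of the first marginal of $\nu$.
Fix a flat point $(x,y)\in U\times V$ such that $x$ is a Lebesgue point of $g$ and $\rho:=g(x)>0$, and put $\eta=\xi\rho/10$.
A \emph{box} is a closed rectangle $I\times J\subseteq U\times V$ with two opposite corners in $\Sigma^\theta$, with $|I|>0$ and $|J|\le\eta|I|$.
Each flat point in $U\times V$ is a corner of arbitrarily small boxes.
Take a box $I_0\times J_0$ with corner $(x,y)$, and with $h=|I_0|$ so small that
\begin{equation}\label{density}
\nu(W\times V)\ge\rho|W|-\eta h\qquad\text{for all Borel sets }W\subseteq I_0.
\end{equation}
As $\nu(I_0\times J_0)\le\eta h$, there is a closed rectangle $I_*\times J_*$ of positive $\nu$-measure with sides at most $\eta h$, where $I_*$ lies in the interior of $I_0$ and $J_*\subseteq V\setminus J_0$.
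By Theorem~\ref{free}, we can replace $C[I_*]$, using $C[J_*]$ and chords of class $\theta$, by paths whose lengths form a run $T$ with at least $\gamma'n$ terms, for a constant $\gamma'>0$.

Now choose boxes $I_k\times J_k$ for $k=1,2,\dots$ as long as possible.
We require that $I_k$ lies in the interior of $I_0$, that $|I_k|\le\gamma'$, that $I_*,I_1,I_2,\dots$ are disjoint, and that $J_0,J_*,J_1,J_2,\dots$ are disjoint.
At each step we take $|I_k|$ to be more than half the supremum of its possible values.
Let $W=I_0\setminus(I_*\cup\bigcup_{k\ge1}I_k)$.
Consider a flat point $(x',y')\in W\times V$ with $x'$ interior to $I_0$ and with $y'$ outside $J_*\cup\bigcup_{k\ge0}J_k$.
For every $r$ it is a corner of a box $I\times J$ that can still be chosen after $r$ steps.
So the process does not stop, $|I_k|\to0$, and there is a first $k>r$ such that $I$ meets $I_k$ or $J$ meets $J_k$.
Then $|I|\le2|I_k|$, so $x'$ is within $2|I_k|$ of $I_k$ or $y'$ is within $2|I_k|$ of $J_k$.
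Hence such points have measure at most $10\sum_{k>r}|I_k|$ for every $r$, that is, measure zero.
It follows that $\nu(W\times V)\le|J_*|+\sum_{k\ge0}|J_k|\le3\eta h$, and \eqref{density} gives $|W|\le0.4\xi h$.
Keep finitely many boxes, such that their intervals $I_k$ and $I_*$ leave at most $\xi h/2$ of $I_0$ uncovered.

By (F1), each box $I\times J$ gives a path of length $(|J|+o(1))n$, made of two chords and a subpath of $C[V]$, whose ends are within $o(n)$ of the ends of $C[I]$.
For large $n$ these paths are disjoint from each other and from $C[I_*]$ and $C[J_*]$.
Use the path of $I_0\times J_0$ to form a cycle through $C[I_*]$, and then use the other paths as shortcuts, one at a time.
All the cycles are even by (F2).
By (F3), we obtain all even lengths in $[\xi hn,(1-\xi)hn]$, which is more than required.

\medskip
\textbf{Case 3.} Neither Case 1 nor Case 2 holds.
\medskip

A subset of $Z_K^\theta$ with diameter less than $1/K$ lies on a graph $x=\psi(y)$ with $\psi$ Lipschitz.
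By symmetry, $\mu$ is therefore concentrated on disjoint Borel sets $\Gamma_0,\Gamma_1,\dots$, where $\Gamma_0$ is the diagonal and $\Gamma_i$ lies on the graph of a Lipschitz function $\varphi_i:\mathbb R\to\mathbb R$.
Let $g_i^\theta$ be the density of the first marginal of $\mu^\theta$ restricted to $\Gamma_i$, and let $g_i=g_i^0+g_i^1$.
Call $x\in(0,1)$ \emph{regular} if $\sum_ig_i(x)=1$, if $x$ is a Lebesgue point of every $g_i^\theta$, and if for every $i$ with $g_i(x)>0$ we have $(x,\varphi_i(x))\in\Gamma_i$ and the derivative $\varphi_i'(x)$ exists and is nonzero.
The numbers $\varphi_i(x)$ with $g_i(x)>0$ are the \emph{partners} of $x$.
Almost every $x$ is regular; for the last condition, note that $\varphi_i$ maps $\{\varphi_i'=0\}$ to a null set and that the second marginal of $\mu$ is Lebesgue measure.
So there are regular points $x\ne y$ that are partners of each other.
If one of them has a partner outside $\{x,y\}$, we name them so that $x$ does.

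Let $y=\varphi_i(x)$ with $g_i^\theta(x)>0$, and put $\lambda=\varphi_i'(x)$.
For a small $h>0$, let $X[a,b]$ be the part of $C$ from $x+ah$ to $x+bh$, and let $Y[a,b]$ be the part from $y+\lambda ah$ to $y+\lambda bh$.
For fixed $a<b$ and $h\to0$, regularity shows that
\begin{equation}\label{rungs}
\text{the chords of class $\theta$ from $X[a,b]$ to $Y[a,b]$ have measure }(g_i^\theta(x)+o(1))(b-a)h.
\end{equation}
We claim that there are $\gamma',B>0$, independent of $h$, with the following property.
For any fixed $R$, all small $h$ and all large $n$, the pair $X[0,1],Y[0,1]$ can be replaced by pairs of disjoint paths from its first vertices to its last vertices, which avoid the rest of $X[-2,R]\cup Y[-2,R]$, and whose total lengths have the original parity and form a run $T\subseteq[0,Bhn]$ with at least $\gamma'hn$ terms.

If $x$ has a partner $z\notin\{x,y\}$, then a path on $O(hn)$ vertices around $z$ receives $\Omega(hn)$ chords of one class from $X[0,1]$, with constants independent of $h$.
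The claim then follows from Theorem~\ref{free} and (F2), leaving $Y[0,1]$ unchanged.

Otherwise let $x=\varphi_j(y)$ with $g_j(y)>0$, and put $\lambda'=\varphi_j'(y)$.
Up to measure $o(h)$, the chords leaving $Y[1,1+\delta]$ end in $x+\lambda\lambda'h[1,1+\delta]$.
By \eqref{rungs}, the interval $\lambda\lambda'[1,1+\delta]$ meets $[1,1+\delta]$ for every $\delta>0$, so $\lambda\lambda'=1$.
Hence the chords leaving $X[a,b]\cup Y[a,b]$ have measure $o(h)$ for all fixed $a<b$.
The claim follows by cutting $[0,1]$ into $t$ equal parts, applying Theorem~\ref{strips} to the corresponding strips, and concatenating linkages.

Finally, choose $R$ large, then $\delta$ small, and then $h$ small.
Cut $[2,R]$ into intervals $[a_k,a_{k+1}]$ of length at most $\delta$.
By \eqref{rungs} there are chords $e$ and $f_k$ of class $\theta$, where $e$ joins $X[-2,-1]$ to $Y[-2,-1]$ and $f_k$ joins $X[a_k,a_{k+1}]$ to $Y[a_k,a_{k+1}]$.
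The cycle formed by $e$, $f_k$ and the parts of $X[-2,R]$ and $Y[-2,R]$ between them is even.
For consecutive $k$ these cycles differ in length by at most $3\delta(1+|\lambda|)hn\le\gamma'hn$.
By the claim and (F3), we obtain all even lengths from $(B+6+6|\lambda|)hn$ to $(R-1)hn$.
As $R$ is large, this finishes the proof.
\end{proof}

\subsection{Notation and organization}
Graphs are finite and simple, and disjoint means vertex-disjoint.
The length of a path $P$ is $\ell(P)$, and we identify the vertices of an oriented path with their positions.
A \emph{chord} of $P$ is an edge outside $P$ with both ends on $P$; we also call the rungs and arches of a strip its chords.
The vertices strictly between the ends of an arch, or of a chord of a path, lie \emph{under} it.
We draw a strip on a circle, with $X$ clockwise and $Y$ anticlockwise, and two chords \emph{cross} if their ends alternate.
A \emph{ladder} is a set of pairwise non-crossing rungs.
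Sets of rungs are \emph{separated} if their ends lie in pairwise disjoint subpaths of $X$, and likewise in $Y$.
For sets of integers, $kA$ is the sum of $k$ copies of $A$.
We often use the inequality $|A+B|\ge|A|+|B|-1$.

Theorems~\ref{free} and~\ref{strips} both rely on the following count, which is proved in Section~\ref{sec:count}.

\begin{thm}\label{count}
There is $\gamma_0>0$ such that if $M$ is a matching of chords of a path $P$, then the paths in $P\cup M$ between the ends of $P$ have at least $\gamma_0|M|$ different lengths.
\end{thm}

Sections~\ref{sec:free}, \ref{sec:strips} and~\ref{sec:geodesic} contain the proofs of Theorems~\ref{free}, \ref{strips} and~\ref{geodesic}.
Section~\ref{sec:end} contains some remarks and open problems.

\section{Proof of Theorem~\ref{count}}\label{sec:count}
We begin with the elementary operations used throughout.
Linkages in pairs of paths, and the addition of lengths found in different parts of a cycle, are used in \cite{BGS}.
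Parts (1) and (3) below are instances of an identity for four paths in a theta-graph used by Lyngsie and Merker \cite{LyM}.

\begin{lem}\label{moves}
\begin{itemize}
\item[(1)] Let $a<b<c<d$ lie on a path $P$. Let $Q_1$, from $a$ to $c$, and $Q_2$, from $b$ to $d$, be disjoint paths meeting $P$ only in their ends. If $\ell_1,\ell_2,\ell_{12}$ are the lengths of the paths between the ends of $P$ that use only $Q_1$, only $Q_2$, and both, then $\ell(P)+\ell_{12}-\ell_1-\ell_2=2(c-b)$.
\item[(2)] Let $xy,x'y'$ be crossing rungs of a strip, with $x<x'$ and $y>y'$. Replacing the subpaths from $x$ to $x'$ and from $y'$ to $y$ by these rungs gives a linkage. This \emph{switch} drops $(x'-x)+(y-y')-2$ vertices, and this number is positive if the strip is $C_4$-free.
\item[(3)] Suppose that a strip has a ladder with $r\ge3$ rungs. Let $u$ be the first vertex of $X$ or $Y$, and $v$ the last vertex of $X$ or $Y$. The set $L$ of lengths of paths from $u$ to $v$ satisfies $2\in2L-2L$ and $|L|\ge\lfloor r/3\rfloor+1$. If some chord crosses all $r$ rungs, then the same holds for $L=\LL(S)$.
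\item[(4)] If a strip $S$ has five rungs, then $2\in2\LL_X(S)-2\LL_X(S)$.
\item[(5)] Any $m$ rungs contain two separated sets of size $\lfloor m/4\rfloor$, and hence four separated sets of size $\lfloor m/16\rfloor$.
\end{itemize}
\end{lem}

\begin{proof}
Parts (1) and (2) are direct calculations.
For (3), first let $r=3$, and let $\ell_I$ be the length of the path that moves forward from $u$ and changes sides at the rungs in $I\subseteq\{1,2,3\}$.
Then
\[\ell_{12}+\ell_{23}-\ell_{13}-\ell_\emptyset=2=\ell_{123}+\ell_2-\ell_1-\ell_3,\]
which covers both choices of $v$ and shows that $|L|\ge2$.
For larger $r$, concatenate paths through consecutive triples of rungs.
A chord crossing all the rungs has one end before them and one end after them.
One path of a linkage can use this chord, leaving the whole ladder to the other path.

Part (4) follows from (3), since three of any five rungs form a ladder, after reversing $Y$ if necessary.
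For (5), keep $4\lfloor m/4\rfloor$ rungs and cut each of $X,Y$ into two parts containing equally many of their ends.
One of the two ways of pairing these parts gives the required sets.
\end{proof}

The next two lemmas turn rungs into chords of a single path.

\begin{lem}\label{single}
If a strip $S$ has $m$ rungs, then either $|\LL_X(S)|\ge m/1000$, or some path between the ends of $X$ has at least $m/1000$ rungs as chords.
\end{lem}

\begin{proof}
We may assume that $m>1000$.
Any five rungs contain three whose order on $Y$ is the same as, or opposite to, their order on $X$.
So there are at least $\binom m3/10$ such triples, and two rungs $e,f$ are the outer members of at least $(m-2)/30$ of them.
Let $M'$ be the set of middle members of these triples, and orient $Y$ so that $e,f$ do not cross.
Take a maximal ladder $e=e_0,e_1,\dots,e_r=f$ in $M'\cup\{e,f\}$.
If it contains half of $M'$, we are done by Lemma~\ref{moves}(3).

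Otherwise choose independently, for each gap between consecutive rungs $e_i$, one of its two sides at random.
There is a path between the ends of $X$ that follows the chosen sides and uses the $e_i$ to change sides.
A rung of $M'$ outside the ladder crosses some $e_i$, so its ends lie in different gaps, and it is a chord of this path with probability $1/4$.
Thus some such path has $|M'|/8\ge m/1000$ chords.
\end{proof}

\begin{lem}\label{double}
If a strip has $m$ rungs, then either it has a ladder with at least $m/256$ rungs, or a path of some linkage has at least $m/4096$ rungs as chords.
\end{lem}

\begin{proof}
A \emph{chain} is a sequence $R_1,\dots,R_p$ of pairs of crossing rungs, such that $R_i$ lies wholly before $R_{i+1}$ on both $X$ and $Y$.
A rung \emph{straddles} $R_k$ if one of its ends lies before both rungs of $R_k$ and the other lies after both.
Suppose that there is no ladder with $m/256$ rungs.
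We claim that for some chain, at least $m/256$ rungs each straddle one of its pairs.

Take a longest chain, and cut $X$ and $Y$ into consecutive subpaths $X_1,\dots,X_p$ and $Y_1,\dots,Y_p$ such that $R_i$ runs between $X_i$ and $Y_i$.
A rung from $X_i$ to $Y_j$ with $|i-j|\ge2$ straddles a pair, so we may assume that $m/2$ rungs have $|i-j|\le1$.
Group consecutive indices in twos, allowing single indices at the ends, so that at least $m/4$ rungs have both ends in the same group.
Consider a group with $q\ge1$ rungs and no ladder of size at least $q/32$.
Then $q>32$, and the group has four separated sets of at least $q/32$ rungs, each containing a crossing pair.
By the maximality of $p$, these sets do not appear in the same order on $X$ and on $Y$.
So a crossing pair in one of them is straddled by all rungs of another.
Ladders from different groups combine to a ladder, and pairs from different groups combine to a chain.
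The claim follows by summing over the groups.

Now switch each pair of this chain independently with probability $1/2$.
Let $e$ straddle $R_k$.
Each end of $e$ lies in a subpath spanned by at most one pair, and this pair is not $R_k$.
With probability at least $1/4$ these pairs are not switched.
In that event $e$ is outside the linkage and both its ends are on it, and they are on the same path for exactly one of the two choices at $R_k$.
So on average at least $m/2048$ rungs are chords of one of the two paths.
\end{proof}

Write $\LL(P,M)$ for the set of lengths in Theorem~\ref{count}.

\begin{lem}\label{weak}
If $L=\LL(P,M)$, then $|3L-L|\ge|M|/2$.
\end{lem}

\begin{proof}
Go through the chords in order of their left ends, and select each chord that crosses none selected before it.
List the selected chords as $e_1,\dots,e_r$ in order of their right ends.
Let $P_0=P$, and obtain $P_i$ from $P_{i-1}$ by using $e_i$ as a shortcut.
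The lengths $p_i=\ell(P_i)$ strictly decrease, so $|L|\ge r$.

Let $bd$ be an unselected chord, with $b<d$, and let $e_i=ac$ be the innermost selected chord over $b$.
Then $a<b<c<d$, and these four vertices lie on $P_{i-1}$.
Let $j$ be the distance from $b$ to $c$ on $P_{i-1}$, so that $p_i<p_i+j\le p_{i-1}$.
Lemma~\ref{moves}(1), applied to $P_{i-1}$ with $\ell_1=p_i$, gives $2(p_i+j)\in3L-L$.
The number $p_i+j$ determines $i$ and $b$.
Hence $|3L-L|\ge\max\{r,|M|-r\}$.
\end{proof}

We also need the Pl\"unnecke--Ruzsa inequality (see \cite{Pet}): if finite nonempty sets of integers satisfy $|A+B|\le K|A|$, then $|kB-lB|\le K^{k+l}|A|$ for all $k,l\ge0$.

\begin{proof}[\bf Proof of Theorem~\ref{count}]
Put $c=10^{-6}$ and $\gamma_0=c^5/3$, and use induction on $m=|M|$.
Suppose that $L=\LL(P,M)$ has $|L|<\gamma_0m$; in particular $m>1/\gamma_0$.
We claim that some path between the ends of $P$ has two disjoint subpaths, each with at least $cm$ chords in $M$.

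Cut $P$ into two paths $X,Y$, each containing $m$ ends of chords, and orient both away from the ends of $P$.
They carry equally many arches, so either the claim holds or there are at least $m/2$ rungs.
Take separated sets $M_1,M_2$ of at least $m/10$ rungs, with $M_1$ before $M_2$ on $X$.

Suppose that $M_1$ is also before $M_2$ on $Y$.
Apply Lemma~\ref{double} to $M_1$ and the shortest initial segments of $X,Y$ containing its ends.
Shortcuts along different rungs of a ladder give different elements of $L$, so the second outcome holds.
The linkage extends through the rest of $P$, which has the chords $M_2$, and the claim follows.

Suppose instead that $M_2$ is before $M_1$ on $Y$.
The shortcut along a rung of $M_2$ keeps the part of $X$ spanned by $M_1$ and avoids the part of $Y$ spanned by $M_1$.
Take two separated subsets of $M_1$ of size at least $m/50$, and apply Lemma~\ref{single} to the strips they span.
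The second outcome must hold for both, and again the claim follows.

Keep $\lceil cm\rceil$ chords on each of the two subpaths, and let $A,B$ be their sets of lengths.
Then $L$ contains a translate of $A+B$.
By induction $|A|\ge\gamma_0cm$, so $|A+B|\le|A|/c$.
Lemma~\ref{weak} and the Pl\"unnecke--Ruzsa inequality give
$cm/2\le|3B-B|\le c^{-4}|A|<c^{-4}\gamma_0m$, a contradiction.
\end{proof}

With $\gamma_1=\gamma_0/1000$, Theorem~\ref{count} and Lemma~\ref{single} show that
\begin{equation}\label{many}
|\LL_X(S)|\ge\gamma_1m\qquad\text{for every strip $S$ with $m$ rungs.}
\end{equation}

\section{Proof of Theorem~\ref{free}}\label{sec:free}
We first collect some additive tools.
Lemmas~\ref{generate} and~\ref{sum} are weak forms of known results (see Lev \cite{Lev}), with short proofs.

\begin{lem}\label{generate}
Let $D\subseteq[0,N]$ be a set of integers with $0\in D$ and $|D|\ge\beta N\ge2$, and let $k=\lceil14/\beta\rceil$.
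Then $kD-kD$ contains every multiple of $\gcd(D)$ in $[0,N]$.
\end{lem}

\begin{proof}
Let $d=\max D$, so that $d\ge|D|-1\ge\beta N/2$.
Consider the Cayley graph with generators $\pm D$ on the multiples of $\gcd(D)$ modulo $d$.
It is connected, and closed neighborhoods have at least $\beta N/2$ elements.
These are disjoint for every third vertex of a shortest path, so the diameter is at most $6/\beta$.
Thus any multiple of $\gcd(D)$ in $[0,N]$ is congruent modulo $d$ to a sum of at most $6/\beta$ elements of $\pm D$.
Adding at most $8/\beta$ copies of $\pm d$ gives equality.
\end{proof}

For a finite nonempty set $A$ of integers, let $\|d\|_A=|(A+d)\setminus A|$.
The use of this function goes back to Erd\H{o}s and Heilbronn \cite{EH}.
It is even and subadditive, and
\begin{equation}\label{norm}
|A+B|\le(1+\eta)|A|\quad\text{implies}\quad\|d\|_A\le\eta|A|\text{ for all }d\in B-B.
\end{equation}
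Call $A$ \emph{$w$-full} if $\|2j\|_A\le|A|/10$ for $j=0,\dots,w$.

\begin{lem}\label{full}
If $A$ and $A'$ are $w$-full, then $A+A'$ contains a run with $\lfloor w/2\rfloor+1$ terms.
\end{lem}

\begin{proof}
By averaging, some $a\in A$ has $a+2j\notin A$ for at most $(w+1)/10$ values $j\in\{0,\dots,w\}$.
Choose $a'\in A'$ in the same way.
An integer $s\in[w/2,w]$ has more than $(w+1)/5$ representations $j+j'$ with $0\le j,j'\le w$, so $a+a'+2s\in A+A'$.
\end{proof}

\begin{lem}\label{sum}
For every $\beta>0$ there is $t$ such that the following holds.
Let $L_1,\dots,L_t\subseteq[0,N]$ be sets of integers with $|L_i|\ge\beta N\ge2$ and $\gcd(L_i-L_i)\le2$.
Then their sum contains a run with at least $N/4$ terms, having the parity of any prescribed element of the sum.
\end{lem}

\begin{proof}
Take $k$ from Lemma~\ref{generate}, and put $\eta=1/(10k)$ and $A_i=L_1+\dots+L_i$.
Since $\beta N\le|A_i|\le iN+1$, there is $s=s(\beta)$ such that $|A_{i+1}|\le(1+\eta)|A_i|$ for some $i<s$.
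Every even number in $[0,N]$ is a sum of $k$ elements of $L_{i+1}-L_{i+1}$, so $A_i$ is $\lfloor N/2\rfloor$-full by \eqref{norm}.
Repeat this with $L_{s+1},\dots,L_{2s}$ and apply Lemma~\ref{full}.
Take $t=2s+1$.
If some $L_i$ contains both parities, we put it last and use it to correct the parity.
Otherwise the whole sum has one parity.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{free}]
A \emph{cell} consists of a subpath $X'$ of $X$, some subpaths of $Y$, and the rungs between them.
Its \emph{length set} is the set of lengths of its paths between the ends of $X'$.
For disjoint cells, $\LL_X(S)$ contains a translate of the sum of their length sets.
By Lemma~\ref{moves}(5), there are four disjoint cells, each with one subpath of $Y$ and at least $\alpha'N$ rungs, where $\alpha'=\alpha/20$.
We show that any two of them, say $F_0$ and $F_1$, yield either the required run or a $J$-full sum of length sets, with $J=\Omega_\alpha(N)$.
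Lemma~\ref{full} then completes the proof.

Take $k$ from Lemma~\ref{generate} with $\beta=\alpha'/32$, and put $\eta=1/(40k)$.
Choose $s$ with $(1+\eta)^s\gamma_1\alpha'>2$, then an integer $p\ge24s/\alpha'$, and then a sufficiently large integer $K\ge p$.
Let $J=\lfloor\alpha'N/(8pK)\rfloor$, and assume that $N$ is large.
Inside $F_1$, cut $Y$ into at most $K$ subpaths with at most $2N/K$ vertices, called \emph{colors}.
Cut $X$ into at most $2N/J$ \emph{blocks} with at most $J$ vertices, and group consecutive blocks into at most $p$ \emph{segments} with at most $2N/p$ vertices.
A rung is \emph{inner} if its color also occurs on a rung in an earlier block and on a rung in a later block of its segment.
At most $2pKJ\le\alpha'N/4$ rungs are not inner.

A \emph{gadget} is a cell made of one segment and at most two colors.
Start with the length set $A$ of $F_0$, so that $|A|\ge\gamma_1\alpha'N$ by \eqref{many}.
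As long as some gadget, disjoint from those already used, has a length set $B$ with $|A+B|>(1+\eta)|A|$, replace $A$ by $A+B$.
Since always $|A|\le2N$, this stops within $s$ steps.
The used gadgets meet at most $6sN/p\le\alpha'N/4$ rungs.
So at least $\alpha'N/2$ rungs are \emph{free}, meaning that they are inner and meet no used gadget.
Call a block \emph{rich} if it has at least $\alpha'J/8$ free rungs.
The rich blocks have at least $\alpha'N/4$ free rungs in total.

\medskip
\textbf{Case 1.} In some rich block, no color has more than half of the free rungs.
\medskip

Let $D$ consist of $0$, $1$ and the distances $c-b$, where $b<c$ are ends in this block of free rungs with different colors.
Fixing one rung shows that $|D|\ge\alpha'J/32$.
For such $b,c$, the segment has rungs at some $a<b$ and $d>c$, with the colors of $c$ and $b$ respectively.
By Lemma~\ref{moves}(1), we have $2(c-b)\in2B-2B$ for the length set $B$ of a gadget disjoint from the used ones.
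Some color has five free rungs in the block, so by Lemma~\ref{moves}(4) the same holds for the number $2$.
By \eqref{norm} we get $\|2z\|_A\le2\eta|A|$ for all $z\in D$.
Since $\{0,\dots,J\}\subseteq kD-kD$, the set $A$ is $J$-full.

\medskip
\textbf{Case 2.} Every rich block has a majority color among its free rungs.
\medskip

A color has at most $2N/K$ rungs, so at least $\alpha'K/16$ different colors are majority colors.
Pair each of them with a rich block in which it has the majority.
This gives $\alpha'K/16$ disjoint cells, each with at most $N'=3N/K$ vertices and at least $\alpha'J/16$ rungs.
By \eqref{many} and Lemma~\ref{moves}(4), their length sets $L_i$ satisfy $|L_i|\ge\gamma_1\alpha'^2N'/(400p)$ and $\gcd(L_i-L_i)\le2$.
This density does not depend on $K$.
As $K$ is large, Lemma~\ref{sum} gives a run with at least $N'/4$ terms.
\end{proof}

\section{Proof of Theorem~\ref{strips}}\label{sec:strips}
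Throughout this section, $\beta_0>0$ is a sufficiently small absolute constant, and $S$ is a $C_4$-free strip on $N\ge2/\beta_0$ vertices, at most $\beta_0N$ of which are unmatched.
In particular $S$ has at least $N/3$ chords.
We show that $|\LL(S)|\ge\beta_0N$ and that $\gcd(\LL(S)-\LL(S))\le2$.
Theorem~\ref{strips} then follows from Lemma~\ref{sum}, with $\beta=\beta_0/4$.

Both proofs use the following observation about $C_4$-free strips.
\begin{itemize}
\item[$(*)$] If the successors of the two ends of a rung $e$ are ends of rungs $f$ and $g$, then two of $e,f,g$ cross.
\end{itemize}
Indeed, $f\ne g$ as there is no $C_4$, and if neither crosses $e$, then they cross each other.

\begin{lem}
$|\LL(S)|\ge\beta_0N$.
\end{lem}

\begin{proof}
If there are $N/6$ arches, apply Theorem~\ref{count} to $X$ or $Y$.
Otherwise, by Lemma~\ref{double} and Theorem~\ref{count}, we may assume that there is a ladder $e_1,\dots,e_r$ with $r\ge N/1536$.
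Note that linkages in disjoint substrips, which occur in the same order on $X$ and $Y$, can be chosen independently.
Call $e_i$ \emph{covered} if it is crossed by a chord that crosses at least three rungs of the ladder.

Suppose that $r/100$ rungs are covered.
Each chord crosses an interval of the ladder.
Choosing longest intervals first, we find chords whose intervals have at least three rungs each, are disjoint and non-adjacent, and have total size at least $r/300$.
A chord with interval $e_i,\dots,e_j$ lies in the substrip strictly between $e_{i-1}$ and $e_{j+1}$, and these substrips are disjoint.
By Lemma~\ref{moves}(3), we get $|\LL(S)|\ge r/1500$.

Otherwise there are $r/10$ disjoint substrips, each spanned by seven consecutive uncovered rungs and containing no unmatched vertex of $S$.
In such a substrip, consider the chords at the successors of the ends of the middle rung.
They lie within the substrip, as its rungs are uncovered.
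Either one of them is an arch, or $(*)$ gives a switch.
In both cases the substrip has linkages of two lengths, so $|\LL(S)|\ge r/10$.
\end{proof}

\begin{lem}
$\gcd(\LL(S)-\LL(S))\le2$.
\end{lem}

\begin{proof}
Suppose not.
Then all linkages have the same length modulo $q$, where $q$ is an odd prime or $q=4$.
All congruences below are modulo $q$.

\medskip
\textbf{Claim 1.} A rung crosses at most two rungs, and an arch crosses at most eight chords.
\medskip

If three rungs cross pairwise, then the numbers of vertices dropped by their switches satisfy $s_{13}=s_{12}+s_{23}+2$, giving $2\equiv0$.
So the rungs crossing a given rung form a ladder, and Lemma~\ref{moves}(3) shows that there are at most two.
Next, use an arch as a shortcut.
The vertices under it form a path disjoint from the new linkage.
By Lemma~\ref{moves}(4), this path sends at most four chords to each path of the linkage.
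This proves Claim 1.

\medskip
Call a vertex \emph{special} if it is unmatched, or if it is an end of a rung and lies under a common arch with an unmatched vertex.
Among the arches over a given vertex, two cover all that the others cover.
So there are at most $17\beta_0N$ special vertices.

\medskip
\textbf{Claim 2.} Every arch has a special vertex under it.
\medskip

The ends of an arch are at distance $\equiv1$.
By Lemma~\ref{moves}(1), crossing arches $ac,bd$ with $a<b<c<d$ satisfy $2(c-b)\equiv0$.
Let $vy,v'y'$ be rungs with $v<v'$ under a common arch on $X$.
Using the arch in $X$ and the detour through $v$ and $v'$ in $Y$, and then comparing with the switch if the rungs cross, we get
\begin{equation}\label{detour}
|y-y'|\equiv v'-v+2,\qquad\text{and}\qquad 2(v'-v)\equiv0\ \text{ if the two rungs cross.}
\end{equation}

It suffices to consider a \emph{minimal} arch, that is, one with no other arch wholly under it, and we may assume that all vertices under it are matched.
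Say that it lies on $X$ and has ends $0$ and $\sigma\equiv1$.
Give $u\in\{1,\dots,\sigma-1\}$ the type $\mathsf L$, $\mathsf R$ or $\mathsf Y$ according as its chord ends on $X$ before $0$, on $X$ after $\sigma$, or on $Y$.
Reversing the strip exchanges $\mathsf L$ and $\mathsf R$.
Type $\mathsf L$ implies $2u\equiv0$ and type $\mathsf R$ implies $2u\equiv2$.
Hence no $\mathsf R$ precedes an $\mathsf L$, as their arches would cross.
There are no three consecutive vertices of type $\mathsf Y$, since by \eqref{detour} their rungs would form a ladder and give $3+3\equiv4$.

Suppose that $v<v'$ have type $\mathsf Y$, that $2(v'-v)\not\equiv0$, and that $u<v'$ has type $\mathsf R$, with arch $ud$.
The rungs $vy,v'y'$ satisfy $y<y'$ by \eqref{detour}.
Consider the following linkage.
One path follows $X$ to $0$, takes the arch to $\sigma$, goes back to $v'$, and continues along $Y$ from $y'$.
The other follows $Y$ to $y$, goes to $v$ and along $X$ to $u$, and continues along $X$ from $d$.
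Comparing its length with that of $X\cup Y$ gives
\[4+(\sigma-v')+|u-v|\equiv d+(y'-y)\equiv(u+1)+(v'-v+2).\]
For $u<v$ this reduces to $2(v'-v)\equiv0$, which is false.
Therefore
\begin{equation}\label{RY}
u>v\qquad\text{and}\qquad 2v'\equiv2.
\end{equation}

If $q$ is odd, then the types of $1,2,3$ are $\mathsf{RYL}$, $\mathsf{YYY}$, $\mathsf{RYY}$ or $\mathsf{YYL}$.
The first two were excluded above, and the last two contradict \eqref{RY} and its reversal.
So $q=4$ and $\sigma\ge5$.
Odd vertices have type $\mathsf R$ or $\mathsf Y$, and even vertices have type $\mathsf L$ or $\mathsf Y$.
After reversing if necessary, some $u$ has type $\mathsf R$, and then $u+1$ has type $\mathsf Y$.
An odd vertex of type $\mathsf Y$, taken together with $u+1$, would contradict \eqref{RY}.
So the types are $\mathsf{RYRY}\cdots$.
In particular, every minimal arch with no unmatched vertex under it has at least two ends of rungs under it.

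Let the arches at $1$ and $3$ end at $d$ and $d'$.
They do not cross, since $d-3$ is odd, so $d'<d$.
Suppose that no unmatched vertex lies between $1$ and $d$.
Applying the last conclusion to a minimal arch within $[3,d']$, we find an end $w$ of a rung with $4<w<d$.
Let $y_2,y_4,y_w$ be the other ends of the rungs at $2,4,w$.
By \eqref{detour},
\[|y_2-y_4|\equiv0,\qquad|y_2-y_w|\equiv w,\qquad|y_4-y_w|\equiv w-2.\]
This forces $y_w$ to lie between $y_2$ and $y_4$, and $w$ to be odd.
But then the rung at $w$ crosses one of the other two, contrary to \eqref{detour}.
So the vertex $2$ is special, which proves Claim 2.

\medskip
By Claim 1, we can color the chords greedily with nine colors, rungs first, so that crossing chords get different colors.
Take at least $N/27$ pairwise non-crossing chords.
They cut the disk on which $S$ is drawn into regions, whose adjacency graph is a tree.
Mark each region whose boundary contains a special vertex or one of the two gaps between $X$ and $Y$.
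At most $36\beta_0N$ regions are marked, and by Claim 2 they include all leaves of the tree.
So the marked regions and the regions of degree at least three cut the tree into at most $72\beta_0N$ paths.
As $\beta_0$ is small, one of these paths gives consecutive chords $e_1,\dots,e_{300}$ running between two subpaths $X',Y'$ of $X\cup Y$ that contain no special vertex.

Orient $X',Y'$ from $e_1$ to $e_{300}$, and let $S'$ be the strip they induce.
It has no arch, by Claim 2.
Its linkages extend to linkages of $S$ by adding a fixed set of edges; if $X'$ and $Y'$ lie on the same side of $S$, this uses the path under the innermost $e_i$.
So the lengths of linkages of $S'$ are congruent, and Claim 1 also holds in $S'$.

If the $e_i$ are arches of $S$, then at most $16$ chords leave $S'$, since each crosses $e_1$ or $e_{300}$.
If they are rungs of $S$, then by Claim 1 no chord leaves $S'$ from between $e_{10}$ and $e_{291}$.
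In both cases there is an $i$ such that every vertex between $e_{i-5}$ and $e_{i+5}$ is an end of a rung of $S'$.
Applying $(*)$ to $e_i$ gives two crossing rungs of $S'$, which lie between $e_{i-5}$ and $e_{i+5}$ by Claim 1.
Their switch drops a positive multiple of $q$ vertices, so at least three.
The rung at each dropped vertex crosses one of the two, and it crosses both if both its ends are dropped.
Hence one of the two crosses at least three rungs, contradicting Claim 1.
\end{proof}

\section{Proof of Theorem~\ref{geodesic}}\label{sec:geodesic}
Let $P$ be the shortest path.
A \emph{foot} of a vertex outside $P$ is a neighbor of it on $P$.
Every vertex of $P$ is a foot of at most one vertex, and of exactly one if it has degree three.
Consider a component $K$ of $H-V(P)$ with $j$ vertices and $f\ge1$ feet.
We prove the following.
\begin{itemize}
\item[(a)] $f\le\frac{12}{13}j+3$.
\item[(b)] If all vertices of $K$ have degree three in $H$, then $f\le j$; if also $H$ is $C_8$-free, then $f\le j-2$.
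\end{itemize}
The inequalities $f\le j-2$ and (a) together give $f\le\frac{63}{65}j$.
Summing over the components, we get $|V(P)|\le c(N-|V(P)|)+3E$, with $c=1$ in general and $c=63/65$ if $H$ is $C_8$-free.
This implies the theorem.

Number the vertices of $P$ so that the extreme feet of $K$ are $0$ and $\sigma$.
Let $Q=y_0\dots y_d$ be a shortest path in $K$ from the vertex with foot $0$ to the vertex with foot $\sigma$, and let $w=j-d-1$ count the vertices of $K$ outside $Q$.
Since $P$ is shortest, feet of vertices at distance $t$ in $K$ differ by at most $t+2$.
So $\sigma\le d+2$, and a foot $b$ of $v\in V(K)$ satisfies
\begin{equation}\label{foot}
\sigma-2-\operatorname{dist}_K(v,y_d)\le b\le\operatorname{dist}_K(y_0,v)+2.
\end{equation}
As $H$ is $C_4$-free, two feet of one vertex are consecutive, and feet of adjacent vertices differ by $2$ or $3$.
Put
\begin{equation}\label{slack}
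\Delta=j+2-f=w+(d+2-\sigma)+(\sigma+1-f).
\end{equation}
The three terms on the right are nonnegative, and the last counts the positions in $[0,\sigma]$ that are not feet of $K$.
We may assume that $f\ge3$, since (a) is trivial otherwise and (b) concerns only the cases $\Delta\in\{0,2\}$ treated below, in which $f\ge3$.
Then $d\ge1$.

\medskip
\textbf{Proof of (a).}
If $z$ vertices of $Q$ have no foot, then $f\le(d+1-z)+2+2w$, so $z\le2\Delta$.
For each $y_i$ with a foot $b_i$, put $h_i=b_i-i$, where we take $b_0=0$ and $b_d=\sigma$.
Then $h_{i'}\le h_i+2$ whenever $i<i'$.
Between consecutive vertices with feet, $h$ either increases or drops by at least three.
Thus any four consecutive vertices with feet produce a drop, and each drop lowers the minimum of $h$ so far.
This minimum starts at $0$ and is always at least $h_d-2\ge-\Delta$.
Hence $\lfloor(d+1)/4\rfloor\le z+\Delta\le3\Delta$.
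So $j\le13\Delta+3$, which gives (a).

\medskip
\textbf{Proof of (b).}
Now $3j=2e(K)+f$, so $\Delta=2(e(K)-j+1)$ is even, and it is the values $0$ and $2$ that we must exclude.
We first describe an end of $Q$; the same description applies to the other end.
\begin{itemize}
\item[(T)] If $y_0$ has no neighbor in $K-V(Q)$, then its feet are $0$ and $1$. If $y_1$ has no such neighbor either, then its only foot is $3$, and $y_2$ exists and has a neighbor in $K-V(Q)$.
\end{itemize}
Indeed, $3$ is the only possible foot of $y_1$, and then $y_2$ can have no foot, as $2$ and $4$ would give a $C_4$.
So $w\ge1$ and $\Delta\ne0$, which proves that $f\le j$.

Now let $H$ be $C_8$-free, and suppose that $\Delta=2$.
Then $K$ has exactly one cycle, and we have the following rule.
\begin{itemize}
\item[(C)] If a path of length $t$ in $K$ joins vertices whose feet differ by $s$, then $s+t\notin\{2,6\}$.
\end{itemize}
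By \eqref{slack}, we have $w\in\{1,2\}$ and $\sigma\ge d+1$.
If $w=2$, then $\sigma=d+2$ and all of $0,\dots,\sigma$ are feet of $K$.
Since $Q$ is shortest, the cycle consists of a subpath of $Q$ together with either one outside vertex, forming a triangle, or two, forming a pentagon or a hexagon.

\medskip
\textbf{Case I.} The cycle is $y_iy_{i+1}y_{i+2}y_{i+3}u'u$.
\medskip

By \eqref{foot}, the feet of $y_{i+1},u$ lie in $[i+1,i+3]$ and those of $y_{i+2},u'$ lie in $[i+2,i+4]$, so all of $i+1,\dots,i+4$ occur.
If the vertices with feet $i+1$ and $i+4$ are adjacent, then so are those with feet $i+2$ and $i+3$.
Otherwise they are opposite on the hexagon.
Both alternatives contradict (C).

\medskip
\textbf{Case II.} The cycle is $y_iy_{i+1}y_{i+2}u'u$.
\medskip

The feet of $u$ and $u'$ lie in $[i,i+3]$ and $[i+1,i+4]$, and they differ by three by (C).
By symmetry we may assume that $u$ has foot $i$.
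Then $i\ne0$, and (T) shows that $i=2$ and that $y_1$ has foot $3$.
The path $y_1y_2y_3y_4u'u$ contradicts (C).

\medskip
\textbf{Case III.} The cycle is $y_iy_{i+1}u$.
\medskip

If $w=2$, the remaining vertex $u'$ outside $Q$ is a leaf of $K$ with two consecutive feet.
By symmetry, we may assume that it is not adjacent to any of $y_0,\dots,y_{i-1}$.
If $w=1$ and $d\ge2$, we may instead assume that $i\ge1$.
By (T) we have $i\le2$.

Suppose that $i=0$ and $d=1$.
The three vertices of the triangle cannot all have feet, so $u'$ exists, is adjacent to $u$, and has feet $1,2$.
Then $0,1,u',2,3,y_1,u,y_0$ is an $8$-cycle.

Suppose that $i=0$ and $d\ge2$, so that $w=2$.
By \eqref{foot} and (C), the position $1$ can only be a foot of $u'$.
So $u'$ has feet $1,2$, and it is adjacent to $u$ or $y_2$.
In the first case $y_2$ has foot $3$ or $4$, and is joined to $y_0$ by paths of lengths $2$ and $3$.
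In the second case $u'$ is joined to $y_0$ by a path of length $4$.
Both contradict (C).

So $i\in\{1,2\}$, and $y_0$ has feet $0,1$.
By \eqref{foot} and (C), a vertex joined to $y_0$ by a path of length $t$ can only have the following feet:
\[\{2,3\}\text{ if }t=2,\qquad\{2,5\}\text{ if }t=3,\qquad\{4,5,6\}\text{ if }t=4.\]

Suppose that $i=1$.
This list shows that $u$ is not adjacent to a leaf, that $u$ has foot $2$, and that $y_2$ has no foot.
The only possible foot of $y_3$ is $5$, and the path $uy_1y_2y_3$ excludes it.
So $y_3$ is adjacent to $u'$ and $w=2$.
By the list and \eqref{foot}, the position $3$ is not a foot of $K$, a contradiction.

Finally suppose that $i=2$, so that $y_1$ has foot $3$.
A leaf $u'$ adjacent to $u$ would have foot $5$, which the path $y_1y_2y_3uu'$ excludes.
So $u$ has foot $5$ and $y_3$ has no foot.
By \eqref{foot}, the position $2$ is not a foot of $K$, and hence $w=1$ and $\sigma=d+2$.
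Applying (T) at the other end gives $d\in\{4,5\}$ and shows that $y_d$ has feet $d+1$ and $d+2$.
As $5$ is a foot of $u$, we have $d=5$.
The path $uy_2y_3y_4y_5$ and the feet $5,7$ now contradict (C).
This proves (b) and Theorem~\ref{geodesic}. \qed

\section{Concluding remarks}\label{sec:end}
\subsection{Further consequences}
Our results apply to any graph with a large Hamiltonian cubic subgraph.
For instance, deleting the edges of a Hamilton cycle from a regular bipartite graph of degree at least three leaves a graph with a perfect matching.
So Conjecture~\ref{EG} holds for all but finitely many Hamiltonian regular bipartite graphs of degree at least three.

The constants $2$ and $128/63$ arise only in Case 1 of the proof of Theorem~\ref{main}; the other two cases give intervals of arbitrarily large ratio.
Hence for all $\delta,K>0$, a large $C_4$-free cubic graph has all even cycle lengths in some interval $[m,Km]$ with $m=\Omega_{\delta,K}(n)$, provided that it has a Hamilton cycle with $\delta n$ chords whose ends are at least $\delta n$ apart on the cycle.

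\subsection{Related open problems}
Conjecture~\ref{EG} remains open in general.
Our limit argument also gives no explicit bound on the order of the possible exceptions in Corollary~\ref{cor}, and finding one would be a first step towards excluding them.

It is natural to ask whether Corollary~\ref{cor} extends to Hamiltonian graphs of even order with minimum degree three, and whether Hamiltonicity can be replaced by $3$-connectivity.
We also do not know the best constant that can replace $128/63$ in Theorem~\ref{main}.

\end{document}
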